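\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dv}{{\rm div}}

\begin{document}

\title{Frobenius alpha invariants in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta)$ be a complex log Fano pair of dimension $n\ge 2$ with Tian's invariant $\alpha$. We prove that the Frobenius alpha invariants of its reductions modulo $p$ need not converge to $\alpha$, even when $\alpha<\frac12$. The best monotone lower bound for their limit is $\min\{\frac{\alpha}{n},\frac1{n+1}\}$ (Corollary \ref{cor2.5}). For rational $\alpha\le\frac12$, every rational number between $\frac{\alpha}{n}$ and $\alpha$ occurs as the limit (Theorem \ref{thm4.3}).
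\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\Delta)$ be a log Fano pair of dimension $n$ over an algebraically closed field $k$. Thus $X$ is normal and projective, $\Delta$ is an effective $\Q$-divisor, the pair is klt, and $L=-(K_X+\Delta)$ is ample. When $k=\C$, Tian's invariant is
$$\alpha(X,\Delta)=\sup\{t\,|\,(X,\Delta+tD)\text{ is lc for all }0\le D\sim_{\Q}L\}.$$
When ${\rm char}(k)=p>0$, we call a pair $(X,\Theta)$ \emph{$F$-split} (globally sharply $F$-split in \cite{SS}) if $\sO_X\to F^e_*\sO_X(\lceil(p^e-1)\Theta\rceil)$ splits for some $e>0$. The Frobenius alpha invariant of Pande (\cite{P}, see \cite[Section 2]{LP} for pairs) is
$$\alpha_F(X,\Delta)=\sup\{t\,|\,(X,\Delta+tD)\text{ is $F$-split for all }0\le D\sim_{\Q}L\}.$$
A complex pair can be spread out over a finitely generated $\Z$-algebra. We write $(X_p,\Delta_p)$ for a geometric closed fibre of characteristic $p$ over a suitable dense open subset of the base. All limits are taken for $p\to\infty$.

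The $F$-pure thresholds of a fixed divisor converge to its log canonical threshold (\cite{HY}). The problem of this paper is to find how much of this survives when the divisor is allowed to depend on $p$, that is, to compare $\alpha_F(X_p,\Delta_p)$ with $\alpha=\alpha(X,\Delta)$. Since $F$-split pairs are lc (\cite{HW}), for every $\varepsilon>0$ one has $\alpha_F\le\alpha+\varepsilon$ over a dense open subset of the base. Pande proved in \cite{P} that $\alpha_F=\alpha$ for toric Fano varieties, and that $\alpha_F\le\frac12$ always holds. For the diagonal cubic surface, where $\alpha=\frac23$, the limit is $\frac12$ (\cite[Remark 5.14, Example 6.7]{P}). This leaves open whether the bound $\frac12$ is the only obstruction:
\begin{equation}\label{1.1}
\lim\alpha_F(X_p,\Delta_p)=\min\{\alpha,\tfrac12\}\ ?
\end{equation}

In the other direction, Liu and Pande conjectured in \cite{LP} that $\alpha_F$ stays away from zero. This is now known, and the best estimate is due to Trung and Truong (\cite[Theorem C]{TT}): if $\delta$ is the stability threshold of $(X,\Delta)$, then
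\begin{equation}\label{1.2}
\liminf\alpha_F(X_p,\Delta_p)\ge\frac{\min\{1,\delta\}}{n+1}.
\end{equation}
They showed that this is sharp as a bound in terms of $\delta$. As $\delta\ge\frac{n+1}{n}\alpha$ (\cite[Proposition 2.1]{Fu}, \cite[Theorem A]{BJ}), it gives
\begin{equation}\label{1.3}
\liminf\alpha_F(X_p,\Delta_p)\ge\min\Big\{\frac{\alpha}{n},\frac1{n+1}\Big\}.
\end{equation}
For $\alpha\le\frac12$ there is a factor $n$ between \eqref{1.1} and \eqref{1.3}.

We prove that \eqref{1.1} is false in every dimension $n\ge2$, and that the whole factor is needed. There are weighted hyperplane arrangements on $\PP^n$ with any prescribed rational $\alpha\le\frac{n}{n+1}$ and $\lim\alpha_F=\frac{\alpha}{n}$ (Theorem \ref{thm2.4}). There are others with arbitrarily large $\alpha$ and $\lim\alpha_F=\frac1{n+1}$ (Theorem \ref{thm2.3}). When $\alpha\le\frac12$, the inequalities
$$\frac{\alpha}{n}\le\lim\alpha_F\le\alpha$$
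are the only relations between the two invariants: every rational pair of values satisfying them occurs (Theorem \ref{thm4.3}). Equality in \eqref{1.3} also occurs for $\Q$-Fano varieties of Picard number one without boundary (Corollary \ref{cor4.4}). These varieties are singular. We do not treat \eqref{1.1} for smooth $X$ with $\Delta=0$, nor the existence of the limit for an arbitrary pair.

The idea of proof is already visible on $\PP^n$. The divisor of $x_0^p$ prevents splitting, and it is very singular. But the divisor of any form $\sum g_ix_i^p$ prevents splitting as well, and it may have mild singularities. We therefore look for pairs which carry such forms in low degree, and no very singular divisors. For the braid arrangement, the $g_i$ are minors of a basis of its module of multiderivations. The freeness of this module is due to Terao (\cite{Te}), and the integral formula for a basis comes from Bandlow and Musiker (\cite{BM}, see also \cite{SY}). For three lines in the plane, the resulting estimate belongs to the theory of syzygy gaps of Han and Monsky (\cite{Mo}).

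Section 2 contains this construction and is independent of the rest. To compute $\alpha_F$ where \eqref{1.3} is not an equality, we show in Section 3 that it is unchanged by finite quotients of order prime to $p$. This is an analogue of the transformation rule for the $F$-signature in \cite{CST}. In Section 4 we apply it to toric pairs and groups of monomial matrices. That symmetries of this kind enlarge $\alpha$ goes back to Batyrev and Selivanova (\cite{BS}), and our treatment of finite groups follows the method of Cheltsov and Shramov (\cite{CS}). Standard facts on lc pairs and multiplier ideals are taken from \cite{KM} and \cite[Chapter 9]{La}.

\section{The case of projective space}

Let $d\ge2$ and $S=k[x_1,\ldots,x_d]$. Put $x_0=0$ and
$$w=\prod_{0\le i<j\le d}(x_j-x_i).$$
It defines a hyperplane arrangement $B\subset\PP^{d-1}$ of degree $\frac{d(d+1)}2$.

\begin{lem}\label{lem2.1}
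Let $m\ge0$ and ${\rm char}(k)=p>m(d+1)+d$. Then there is a nonzero form $u\in S$ with $0<\deg u\le p-1-m(d+1)$ such that
$$u\,w^{2m+1}\in(x_1^p,\ldots,x_d^p).$$
\end{lem}

\begin{proof}
Let $V\subset S^d$ be the module of column vectors $(g_1,\ldots,g_d)$ such that, with $g_0=0$,
$$(x_j-x_i)^{2m+1}\text{ divides }g_j-g_i\qquad(0\le i<j\le d).$$
By subtracting rows, one sees that the determinant of any $d$ elements of $V$ is divisible by $w^{2m+1}$. Since $p\ge2m+1$, the vector $\xi=(x_1^p,\ldots,x_d^p)$ lies in $V$.

Let $\varphi(t)=\prod_{s=0}^d(t-x_s)$ and
$$G_l(t)=\int_0^t\tau^{l-1}\varphi(\tau)^m\,{\rm d}\tau\qquad(1\le l\le d).$$
These are forms in $t,x_1,\ldots,x_d$ of degree $m(d+1)+l<p$, so the formal integration is allowed. The substitution $\tau=x_i+(x_j-x_i)\sigma$ shows that $(x_j-x_i)^{2m+1}$ divides $G_l(x_j)-G_l(x_i)$. Hence the columns of the matrix $M=(G_l(x_j))_{1\le j,l\le d}$ lie in $V$.

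We claim that $\det M\ne0$. Otherwise there is a nonzero $h\in k(x_1,\ldots,x_d)[t]$ of degree at most $d-1$ such that $G=\int_0^th\varphi^m\,{\rm d}\tau$ vanishes at $x_0,\ldots,x_d$. Its derivative vanishes to order at least $m$ at these points and $\deg G<p$, so $\varphi^{m+1}$ divides $G$. This is impossible, because $G\neq0$ and $\deg G\le m(d+1)+d$.

The degree of $\det M$ is $\sum_l(m(d+1)+l)=(2m+1)\deg w$. Thus $\det M=c\,w^{2m+1}$ with $c\in k^*$. Let $M_l$ be obtained from $M$ by replacing the $l$-th column with $\xi$. Then $\det M_l=u_l\det M$, where $u_l\in S$ is zero or a form of degree $p-m(d+1)-l$. By Cramer's rule $\xi=M\cdot(u_l)$, so some $u_l$ is nonzero. Expanding along the $l$-th column gives $\det M_l\in(x_1^p,\ldots,x_d^p)$, and we take $u=u_l$.
\end{proof}

\begin{lem}\label{lem2.2}
Let $0<\theta<1$ be rational and $a=\frac{2(1-\theta)}{d+1}$.
\begin{itemize}
\item[(i)] Let $k=\C$. Then $(\PP^{d-1},\frac2dB)$ is lc. If $\rho:Y\to\PP^{d-1}$ is smooth, and $D\ge0$ is a $\Q$-divisor on $Y$ with multiplicity at most $\frac{1+d\theta}{d+1}$ at every point, then $(Y,a\rho^*B+D)$ is lc.
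\item[(ii)] Let ${\rm char}(k)=p\gg0$. There is a nonconstant form $u\in S$ with
$$\frac{\deg u}{p-1}\le\theta+\frac{3(d+1)}{2(p-1)}$$
such that the divisor $a\,\dv(w)+\frac1{p-1}\dv(u)$ defines an $F$-split pair neither on $\PP^{d-1}$ nor on any neighbourhood of $0\in\A^d$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The log canonical threshold of an arrangement is the minimum, over its flats, of the codimension divided by the number of hyperplanes containing the flat (\cite{Mu}). A flat of $B$ corresponds to a partition of $\{0,\ldots,d\}$ into blocks of sizes $b_i\le d$. Its ratio is $\sum(b_i-1)/\sum\binom{b_i}2\ge\frac2d$. For the second assertion put $s=\frac{ad}2$, so that $1-s=\frac{1+d\theta}{d+1}$. Then
$$a\rho^*B+D=s\cdot\frac2d\rho^*B+(1-s)\cdot\frac{D}{1-s}.$$
The divisor $\frac D{1-s}$ has multiplicities at most one, so this is a convex combination of lc boundaries.

(ii) Let $m$ be the largest integer with $2m+1\le a(p-1)$. Then
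$$(1-\theta)(p-1)-\frac{3(d+1)}2\le m(d+1)\le(1-\theta)(p-1).$$
For $p\gg0$, Lemma \ref{lem2.1} gives a form $u$ of the required degree. Put $f=uw^{2m+1}$. The divisor in (ii) is at least $\frac1{p-1}\dv(f)$, so it is enough to treat the latter. For $q=p^e$, the form $f_q=f^{(q-1)/(p-1)}$ is a multiple of $f^{q/p}$. Hence
$$f_q\in(x_1^q,\ldots,x_d^q).$$
Every map $F^e_*\sO\to\sO$ defined near $0\in\A^d$ therefore sends $f_q$ into the maximal ideal, and there is no splitting near $0$. A splitting on $\PP^{d-1}$ would be given by a form of degree $d(q-1)$ which is divisible by $f_q$ and contains the monomial $(x_1\cdots x_d)^{q-1}$. There is no such form.
\end{proof}

\begin{thm}\label{thm2.3}
Let $n\ge2$, $d=n+1$, and let $0<\theta<1$ be rational. Then $(\PP^n,\Delta)$ with $\Delta=\frac{2(1-\theta)}{n+2}B$ is log Fano, and
$$\lim\alpha_F(\PP^n_p,\Delta_p)=\frac1{n+1}<\frac{1+(n+1)\theta}{(n+2)(n+1)\theta}\le\alpha(\PP^n,\Delta)\le\frac1{(n+1)\theta}.$$
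In particular, $\alpha(\PP^n,\Delta)\to\infty$ as $\theta\to0$.
\end{thm}

\begin{proof}
The pair is klt by Lemma \ref{lem2.2} (i), and $\deg L=(n+1)\theta$. The multiplicities of an effective divisor on $\PP^n$ are bounded by its degree, so the same lemma gives the lower bound for $\alpha$. The upper bound comes from a hyperplane. Applying Lemma \ref{lem2.2} (ii) to $D=\frac{\deg L}{\deg u}\dv(u)$, we get
$$\alpha_F(\PP^n_p,\Delta_p)\le\frac{\deg u}{(p-1)\deg L}\le\frac1{n+1}+O(1/p).$$

By \eqref{1.2}, it remains to check that $\delta(\PP^n,\Delta)\ge1$. Recall that $\delta$ is the infimum of $A_\Delta(E)/S_L(E)$ over the prime divisors $E$ over $\PP^n$, where $A_\Delta$ is the log discrepancy and $S_L$ is the expected vanishing order (\cite{BJ}). As $(\PP^n,\frac2{n+2}B)$ is lc, we have $A_\Delta\ge\theta A_0$. Moreover $S_L=\theta S_{-K_{\PP^n}}$. Thus $\delta(\PP^n,\Delta)\ge\delta(\PP^n)=1$.
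\end{proof}

For example, take the six lines joining four general points of $\PP^2$, each with coefficient $\frac1{10}$. Then $\frac{17}{48}\le\alpha\le\frac5{12}$ and $\lim\alpha_F=\frac13$, which already contradicts \eqref{1.1}.

\begin{thm}\label{thm2.4}
Let $n\ge2$, and let $0<\alpha\le\frac n{n+1}$ be rational. There is a log Fano pair $(\PP^n,\Delta)$, with $\Delta$ supported on hyperplanes defined over $\Q$, such that
$$\alpha(\PP^n,\Delta)=\alpha,\qquad\lim\alpha_F(\PP^n_p,\Delta_p)=\frac{\alpha}n.$$
\end{thm}

\begin{proof}
We now take $d=n$. Let $o$ be the origin of $\A^n\subset\PP^n$, and let $\widehat B\subset\PP^n$ be the cone over $B$ with vertex $o$. Choose a rational $\theta>0$ so small that
$$n\theta<\frac1{n+1},\qquad g:=1+n\theta-\frac{n\theta}{\alpha}>0.$$
Let $G=\frac gl(H_1+\cdots+H_l)$, where the $H_i$ are hyperplanes in general position which miss $o$. The multiplicities of $G$ are at most $\frac{ng}l$, and we choose $l$ with $n\theta+\frac{ng}l\le\frac1{n+1}$. Put
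$$\Delta=a\widehat B+G,\qquad a=\frac{2(1-\theta)}{n+1}.$$
Then ${\rm mult}_o\Delta=n(1-\theta)$ and $\deg L=\frac{n\theta}{\alpha}$.

We claim that $(\PP^n,\Delta+D)$ is lc for every $D\ge0$ of degree at most $n\theta$. Away from $o$, this is Lemma \ref{lem2.2} (i) for the projection from $o$ and the divisor $G+D$. Let $E\cong\PP^{n-1}$ be the exceptional divisor of the blow-up of $o$. Its coefficient in the log pull-back of $\Delta+D$ is
\begin{equation}\label{2.1}
1-n\theta+{\rm mult}_oD,
\end{equation}
which is at most one. The strict transform of $\Delta+D$ restricts to $aB+D_0$ on $E$, where $\deg D_0={\rm mult}_oD<\frac1{n+1}$. The pair $(E,aB+D_0)$ is lc by Lemma \ref{lem2.2} (i). Inversion of adjunction now proves the claim.

Since $D$ can pass through any point, $(\PP^n,\Delta)$ is klt. The claim also gives $\alpha(\PP^n,\Delta)\ge n\theta/\deg L=\alpha$. Formula \eqref{2.1}, applied to multiples of a hyperplane through $o$, shows that equality holds.

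An $F$-split pair remains $F$-split on every open subset. Thus Lemma \ref{lem2.2} (ii), applied near $o$, gives
$$\alpha_F(\PP^n_p,\Delta_p)\le\frac{\deg u}{(p-1)\deg L}\le\frac{\alpha}n+O(1/p).$$
The opposite inequality in the limit is \eqref{1.3}.
\end{proof}

\begin{cor}\label{cor2.5}
For $n\ge2$, the function $\phi(t)=\min\{\frac tn,\frac1{n+1}\}$ is the largest nondecreasing function on $\R_{>0}$ such that
$$\liminf\alpha_F(X_p,\Delta_p)\ge\phi(\alpha(X,\Delta))$$
for all complex log Fano pairs of dimension $n$.
\end{cor}

\begin{proof}
The inequality holds by \eqref{1.3}. Let $\psi$ be another such function. Theorem \ref{thm2.3} gives $\psi\le\frac1{n+1}$. Theorem \ref{thm2.4}, for rational $\alpha$ decreasing to $t$, gives $\psi(t)\le\frac tn$ when $t<\frac n{n+1}$.
\end{proof}

\section{The invariant of a finite quotient}

In this section ${\rm char}(k)=p>0$, and $(Z,\Delta)$ is a log Fano pair. We assume that there is an integer $N$ prime to $p$ such that $N\Delta$ is integral and $NL$ is Cartier. The letter $m$ denotes a multiple of $N$, and $q=p^e>1$ denotes a power of $p$ with $q\equiv1\pmod N$.

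We regard $R_m=H^0(Z,mL)$ as the space of rational sections $f$ of $\omega_Z^{-m}$ such that $f=0$ or $D_f:=\dv(f)-m\Delta\ge0$. By duality,
$$R_{q-1}={\rm Hom}(F^e_*\sO_Z((q-1)\Delta),\sO_Z).$$
Evaluation at $1$ is an additive map $\tau_q:R_{q-1}\to k$. In terms of the Cartier operator $C$ and any nonzero rational top form $\eta$, it is
\begin{equation}\label{3.1}
\tau_q(f)=C^e(f\eta^q)/\eta.
\end{equation}
The spaces
$$I_q(m)=\{f\in R_m\,|\,\tau_q(f\cdot R_{q-1-m})=0\}$$
form an ideal of $\bigoplus_mR_m$. The following description of $\alpha_F$ is a form of the one in \cite{P}. We include the proof.

\begin{lem}\label{lem3.1}
$\alpha_F(Z,\Delta)=\inf\{\frac m{q-1}\,|\,m>0,\ I_q(m)\ne0\}$.
\end{lem}

\begin{proof}
Let $0\ne f\in R_m$ and $\Theta=\Delta+\frac1{q-1}D_f$. By duality, $f\notin I_q(m)$ if and only if
\begin{equation}\label{3.2}
\sO_Z\to F^e_*\sO_Z((q-1)\Theta)
\end{equation}
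splits. This is equivalent to $(Z,\Theta)$ being $F$-split. Indeed, a splitting with exponent $e'$ can be iterated to one with exponent $ee'$. The map for $ee'$ factors through \eqref{3.2}, since $q^{e'}-1\ge q^{e'-1}(q-1)$.

Let $\mu$ be the infimum in the lemma. Taking $D=\frac1mD_f$ for $0\ne f\in I_q(m)$, we get $\alpha_F\le\mu$. Conversely, let $0<t<\mu$ and $0\le D\sim_\Q L$. Write $D=\frac1mD_f$ and put $l=\lceil t(q-1)/m\rceil$. For large $q$ we have $\frac{lm}{q-1}<\mu$, so $f^l\notin I_q(lm)$. As $\frac l{q-1}D_f\ge tD$, the pair $(Z,\Delta+tD)$ is $F$-split.
\end{proof}

Let $\Gamma$ be a finite group of automorphisms of $(Z,\Delta)$ of order prime to $p$, and let $\pi:Z\to X=Z/\Gamma$ be the quotient. The formula
\begin{equation}\label{3.3}
K_Z+\Delta=\pi^*(K_X+\Delta_X)
\end{equation}
defines an effective $\Q$-divisor $\Delta_X$. Replacing $N$ with $N|\Gamma|$, we may use the same $N$ for both pairs.

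\begin{prop}\label{prop3.2}
$\alpha_F(X,\Delta_X)=\alpha_F(Z,\Delta)$.
\end{prop}

\begin{proof}
By \eqref{3.3}, the space $R_m$ of $(X,\Delta_X)$ is $R_m^\Gamma$. The Cartier operator commutes with automorphisms and with separable field extensions. Hence, by \eqref{3.1}, the map $\tau_q$ is $\Gamma$-invariant and restricts to the corresponding map for $X$. For $f\in R_m^\Gamma$ and $g\in R_{q-1-m}$ we have
$$|\Gamma|\,\tau_q(fg)=\tau_q\Big(f\sum_{\gamma\in\Gamma}\gamma g\Big).$$
Thus the space $I_q(m)$ of $(X,\Delta_X)$ is $I_q(m)^\Gamma$. Lemma \ref{lem3.1} gives $\alpha_F(X,\Delta_X)\ge\alpha_F(Z,\Delta)$.

For the converse, fix $m_0$ such that $R_{m_0}$ separates any $|\Gamma|$ distinct points of $Z$. Let $0\ne f\in I_q(m)$. Choose a point $z$ with trivial stabilizer at which $f$ does not vanish. Choose $h\in R_{m_0}$ which is nonzero at $z$ and zero at the other points of $\Gamma z$. Then $\sum_\gamma\gamma(fh)$ lies in $I_q(m+m_0)^\Gamma$ and does not vanish at $z$. Hence
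\begin{equation}\label{3.4}
\alpha_F(X,\Delta_X)\le\frac{m+m_0}{q-1}.
\end{equation}
Now replace $(q,m,f)$ with $(q^i,lm,f^l)$, where $l=\frac{q^i-1}{q-1}$. The divisor $\Theta$ in the proof of Lemma \ref{lem3.1} does not change, so $f^l\in I_{q^i}(lm)$. Letting $i\to\infty$ in \eqref{3.4}, we obtain $\alpha_F(X,\Delta_X)\le\frac m{q-1}$, as required.
\end{proof}

We also need the toric formula, which is proved in \cite{P} when $\Delta=0$. Let $M$ be a lattice and let
$$P=\{u\in M_\R\,|\,\langle u,v_i\rangle\ge-c_i\text{ for all }i\}$$
be a polytope, where the $v_i$ are the primitive inner normals of its facets and $c_i\in\Q\cap(0,1]$. It defines a toric log Fano pair $(Z,\Delta)$ with $\Delta=\sum(1-c_i)D_i$ and $L=\sum c_iD_i$. Let $w_i$ be the length of the interval $\langle P,v_i\rangle$.

\begin{lem}\label{lem3.3}
For this pair, $\alpha_F(Z,\Delta)=\min_i\frac{c_i}{w_i}$.
\end{lem}

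\begin{proof}
Let $\eta$ be the standard invariant top form of the torus. The space $R_m$ has the basis $\chi^u\eta^{-m}$ with $u\in mP\cap M$. By \eqref{3.1}, $\tau_q(\chi^u\eta^{1-q})$ is $\chi^{u/q}$ if $u\in qM$, and zero otherwise. Since it is a constant, it is nonzero only for $u=0$. As $mP$ is a lattice polytope, it follows for $t=\frac m{q-1}\le1$ that
$$I_q(m)=0\iff-tP\subset(1-t)P\iff t(w_i-c_i)\le(1-t)c_i\text{ for all }i.$$
The formula now follows from Lemma \ref{lem3.1}.
\end{proof}

\section{Intermediate values and varieties without boundary}

We return to $k=\C$. For $j\ge2$, choose a prime $\ell>2j^j$ with $\ell\equiv1\pmod j$, an element $\omega\in\F_\ell^*$ of order $j$, and a primitive $\ell$-th root of unity $\zeta\in\C$. Let
$$A=\Big\{v\in\F_\ell^j\,\Big|\,\sum v_i=0,\ \sum\omega^iv_i=0\Big\},$$
where the second equation is omitted if $j=2$. We let $v\in A$ act on $\C^j$ by ${\rm diag}(\zeta^{v_1},\ldots,\zeta^{v_j})$. Together with the cyclic permutation of the coordinates, $A$ generates a group $\Gamma_j=A\rtimes\Z/j$. It contains no nontrivial scalar, so it acts faithfully on $\PP^{j-1}$.

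\begin{lem}\label{lem4.1}
\begin{itemize}
\item[(i)] If $D\ge0$ is a $\Gamma_j$-invariant $\Q$-divisor of degree at most $j$ on $\PP^{j-1}$, then $(\PP^{j-1},D)$ is lc.
\item[(ii)] If $j\ge3$, then $\Gamma_j$ acts freely in codimension one on $\PP^{j-1}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We first show that $A$ acts on the monomials of degree $j-1$ by distinct characters. This is clear for $j=2$. Let $j\ge3$, and let $(d_i)$ be the difference of the exponents of two monomials with the same character. Then $d_i\equiv c+c'\omega^i\pmod\ell$ for some $c,c'\in\F_\ell$, and $\sum d_i=0$ forces $c=0$. If $c'\ne0$, then $d_1\ne0$ and $d_2^j\equiv d_1^j\pmod\ell$. Since $|d_i|<j$ and $\ell>2j^j$, we get $d_2=\pm d_1$, so $\omega=\pm1$, a contradiction. Thus $c'=0$ and all $d_i$ vanish.

Suppose that (i) fails. After multiplying $D$ by its log canonical threshold, we may assume that $\deg D<j$ and that $(\PP^{j-1},D)$ is lc but not klt. Let $\sJ$ be its multiplier ideal. Nadel vanishing gives $H^i(\sJ(t))=0$ for $i>0$ and $t\ge0$. By Castelnuovo--Mumford regularity, $\sJ(j-1)$ is globally generated. Its space of sections is $A$-stable, hence spanned by monomials. So the components of the non-klt locus are coordinate subspaces.

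These components are lc centres. A projective lc pair whose anti-log canonical divisor is ample, and which is not klt, has a unique minimal lc centre (\cite[Theorem 6.6]{A}). Therefore the intersection of all the components is nonempty. It is a proper coordinate subspace which is stable under the cyclic permutation, and this is impossible.

(ii) We must exclude nontrivial elements with an eigenvalue of multiplicity at least $j-1$. If $v\in A$ has $j-1$ equal entries, the two equations of $A$ give $v=0$. An element outside $A$ permutes the coordinates in at most $\frac j2$ cycles, and it has distinct eigenvalues on the span of each cycle. Its multiplicities are thus at most $\frac j2<j-1$.
\end{proof}

Fix $2\le j\le n$, rational numbers $b,h$ with $0<b\le\min\{h,j\}$, and an integer $r\ge h$. Consider the lattice and the polytope
$$M=\Big\{u\in\Z^j\,\Big|\,\sum u_i\in r\Z\Big\}\times\Z^{n-j},$$
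$$P=\Big\{u\in\R^j\,\Big|\,u_i\ge-1,\ -b\le\sum u_i\le h\Big\}\times[-1,1]^{n-j}.$$
Let $(Z,\Delta)$ be the corresponding toric log Fano pair. To describe it, let
$$\rho:\widetilde Z=\PP_{\PP^{j-1}}(\sO\oplus\sO(r))\times(\PP^1)^{n-j}\to\PP^{j-1},$$
$$\widetilde\Delta=\Big(1-\frac br\Big)E+\Big(1-\frac hr\Big)H,$$
where $E$ and $H$ come from the negative section and the positive invariant section of the $\PP^1$-bundle. If $b<j$, then $(Z,\Delta)=(\widetilde Z,\widetilde\Delta)$. If $b=j$, then $Z=\PP(1^j,r)\times(\PP^1)^{n-j}$ is obtained by contracting $E$, and $\widetilde\Delta$ is the log pull-back of $\Delta$.

The group $\Gamma_j$ acts on $(Z,\Delta)$ through its linear action on the first $j$ coordinates of $\PP(1^j,r)$. Let $(X,\Delta_X)$ be the quotient, with $\Delta_X$ as in \eqref{3.3}. It is log Fano by \cite[Proposition 5.20]{KM}.

\begin{prop}\label{prop4.2}
We have $\alpha(X,\Delta_X)=\frac b{b+h}$, and for $p\gg0$,
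$$\alpha_F(X_p,\Delta_{X,p})=\min\Big\{\frac b{b+h},\frac1{h+j}\Big\}.$$
\end{prop}

\begin{proof}
The construction commutes with reduction modulo all large $p$. By Proposition \ref{prop3.2} and Lemma \ref{lem3.3}, $\alpha_F$ is the minimum of the ratios $c_i/w_i$ over the facets of $P$. The facets $u_i=-1$ give $\frac1{h+j}$. The facet $\s u_i=h$ gives $\frac h{b+h}\ge\frac12$, and the factors $[-1,1]$ give $\frac12$. If $b<j$, there is one more facet, which gives $\frac b{b+h}\le\frac12$. If $b=j$, then $\frac1{h+j}\le\frac b{b+h}$. This proves the second formula.

By \cite[Proposition 5.20]{KM}, $\alpha(X,\Delta_X)$ is the infimum of the thresholds ${\rm lct}(Z,\Delta;\frac1mD_f)$, where $m$ is sufficiently divisible and $f$ is a nonzero $\Gamma_j$-invariant section of $mL$. The torus of dimension $1+n-j$ acting on the fibres of $\rho$ commutes with $\Gamma_j$. A general one-parameter subgroup of it degenerates $f$ to a $\Gamma_j$-invariant weight vector. By lower semicontinuity of log canonical thresholds, it is enough to consider such weight vectors.

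For a weight vector $f$, the pull-back of $\frac1mD_f$ to $\widetilde Z$ is
$$D=\frac{s+b}rE+\frac{h-s}rH+\rho^*D_0+D'.$$
Here $-b\le s\le h$, the divisor $D_0\ge0$ is $\Gamma_j$-invariant of degree $s+j$, and $D'$ is supported on the toric boundary of $(\PP^1)^{n-j}$ with coefficients at most $2$. Let $t=\frac b{b+h}$. Since $b\le h$, the coefficients of $E$, $H$ and of the components of $D'$ in $\widetilde\Delta+tD$ are at most one. Since $b\le j$, we have
$$\deg(tD_0)\le\frac{b(h+j)}{b+h}\le j,$$
so $(\PP^{j-1},tD_0)$ is lc by Lemma \ref{lem4.1} (i). Locally over $\PP^{j-1}$, the pair $(\widetilde Z,\widetilde\Delta+tD)$ is the product of this pair with a simple normal crossing lc pair. It is therefore lc, and $\alpha(X,\Delta_X)\ge t$.

Finally, the point $(\frac hj,\ldots,\frac hj,0,\ldots,0)$ of $P$ defines a $\Gamma_j$-invariant toric $\Q$-divisor $D$ with $s=h$. The coefficient of $E$ in $\widetilde\Delta+tD$ is then equal to one. Hence $\alpha(X,\Delta_X)=t$.
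\end{proof}

\begin{thm}\label{thm4.3}
Let $n\ge2$, and let $\alpha,\beta$ be rational numbers with
$$0<\alpha\le\frac12,\qquad\frac{\alpha}n\le\beta\le\alpha.$$
Then there is a complex log Fano pair $(X,\Delta)$ of dimension $n$ such that $\alpha(X,\Delta)=\alpha$ and $\alpha_F(X_p,\Delta_p)=\beta$ for all $p\gg0$.
\end{thm}

\begin{proof}
If $\beta=\frac12$, we take $(\PP^1)^n$. Assume that $\beta<\frac12$, and let $j\ge2$ be the smallest integer with $\frac{\alpha}j\le\beta$. Then $j\le n$. We also have $\beta<\frac1j$. This is the assumption if $j=2$, and for $j\ge3$ it follows from
$$\beta<\frac{\alpha}{j-1}\le\frac1{2(j-1)}.$$
Put $h=\frac1\beta-j>0$ and $b=\frac{\alpha h}{1-\alpha}$. The inequality $b\le h$ is equivalent to $\alpha\le\frac12$, and $b\le j$ is equivalent to $\alpha\le j\beta$. Since $\frac b{b+h}=\alpha$ and $\frac1{h+j}=\beta$, Proposition \ref{prop4.2} gives the theorem.
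\end{proof}

\begin{cor}\label{cor4.4}
The following are $\Q$-Fano varieties of dimension $n$ and Picard number one.
\begin{itemize}
\item[(i)] For $n\ge2$, the quotient $X=\PP^n/\Gamma_{n+1}$. It has
$$\alpha(X)=1,\qquad\alpha_F(X_p)=\frac1{n+1}\quad(p\gg0).$$
\item[(ii)] For $r\ge n\ge3$, the quotient $X=\PP(1^n,r)/\Gamma_n$. It has
$$\alpha(X)=\frac n{n+r},\qquad\alpha_F(X_p)=\frac1{n+r}\quad(p\gg0).$$
\end{itemize}
\end{cor}

\begin{proof}
Both actions are free in codimension one by Lemma \ref{lem4.1} (ii), using in the second case the equivariant projection from the vertex to $\PP^{n-1}$. Thus the quotients have no boundary. In (i), Lemma \ref{lem4.1} (i) gives $\alpha(X)\ge1$, and the sum of the coordinate hyperplanes gives equality. The value of $\alpha_F$ follows from Proposition \ref{prop3.2} and Lemma \ref{lem3.3}. Part (ii) is Proposition \ref{prop4.2} with $j=b=n$ and $h=r$.
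\end{proof}

\end{document}
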